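\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{intro}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ap}{\boldsymbol{\alpha}_p}
\newcommand{\mup}{\boldsymbol{\mu}_p}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}

\title{Frobenius splitting, torsion primes and moduli spaces of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

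\begin{document}

\begin{abstract}
Let $M_G$ be the moduli space of semistable $G$-bundles on a smooth projective curve in characteristic $p$, where $G$ is simple and simply connected. The study of Frobenius splittings of such spaces goes back to V. B. Mehta and T. R. Ramadas, and Mehta expected the local rings of $M_G$ to be strongly $F$-regular in every positive characteristic.

We show that even the weaker property of $F$-purity fails whenever $p$ is a torsion prime of $G$. Our results are the following:
\begin{enumerate}
\item We give an obstruction to the Frobenius splitting of a quotient in terms of one infinitesimal stabilizer.
\item At every torsion prime, we construct semistable $G$-bundles whose automorphism group scheme modulo the center is $\ap\rtimes\mup$.
\item We deduce that, at every torsion prime and for every curve of genus at least four, $M_G$ is not $F$-pure. In particular, it is not Frobenius split.
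\end{enumerate}
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Many of the varieties attached to a reductive group are Frobenius split, and often they are so in every characteristic. This holds for flag varieties and Schubert varieties \cite{MRa}, where it accounts for the vanishing of the higher cohomology of ample line bundles. It is natural to ask the same of the moduli space $M_G$ of semistable principal bundles on a smooth projective curve $X$, for a simple and simply connected group $G$. Over the complex numbers, $M_G$ is a Fano variety with rational Gorenstein singularities \cite{KN}.

Mehta and Ramadas \cite{MR} proved that the moduli spaces of rank two parabolic bundles on a generic curve are Frobenius split for $p\geq5$, and they conjectured that this holds for every curve when the determinant is fixed. Sun and Zhou \cite{SZ} showed that, in any rank, the corresponding spaces in characteristic zero are of globally $F$-regular type. Wang and Wen \cite{WW} did the same for symplectic and orthogonal bundles. These last two results concern reductions modulo a dense set of primes, so they say nothing about a given small prime. For general $G$, Mehta \cite{Meh} related the singularities of $M_G$ at good primes to a theorem of Hashimoto \cite{Has}, and he recorded the expectation that the local rings of $M_G$ are strongly $F$-regular in all positive characteristics.

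We answer the splitting problem in the negative, both globally and locally, at all the \emph{torsion primes} of $G$. These are the following \cite{Ste}:
\[
\begin{array}{ll}
p=2 & \text{for } B_n\ (n\geq3),\ D_n\ (n\geq4),\ G_2,\ F_4,\ E_6,\ E_7,\ E_8;\\
p=3 & \text{for } F_4,\ E_6,\ E_7,\ E_8;\\
p=5 & \text{for } E_8.
\end{array}
\]
\begin{intro}
Let $G$ be a simple and simply connected group over an algebraically closed field whose characteristic is a torsion prime of $G$. For every smooth projective curve of genus $g\geq4$, there is a point of $M_G$ that has no Frobenius split neighborhood. Thus $M_G$ is neither $F$-pure nor Frobenius split.
\end{intro}
This is Theorem \ref{thm:main}. It includes ordinary and generic curves, and it applies to the classical groups $\mathrm{Spin}_n$, $n\geq7$, in characteristic two.

The point in question comes from a bundle with unusual infinitesimal symmetries. Let $Z$ be the scheme-theoretic center of $G$, and let $\mup$ act on $\ap$ by scaling. In Theorem \ref{thm:bundle} we prove the following.
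\begin{intro}
If $p$ is a torsion prime of $G$, then every curve of genus $g\geq3$ over an uncountable algebraically closed field of characteristic $p$ carries a semistable $G$-bundle $E$ with $\Aut(E)/Z\cong\ap\rtimes\mup$.
\end{intro}
The two statements are linked by a general result on quotients, Theorem \ref{thm:obs}. Near a point with stabilizer $\ap\rtimes\mup$, the cohomology of a quotient stack has a periodicity class of degree two. Its restriction to $\ap$ is not nilpotent but is killed by Frobenius. If the locus with nontrivial stabilizers has large codimension, this is incompatible with a splitting of the free part of the quotient.

Our approach draws on several earlier ideas. The comparison of group cohomology with the cohomology of the free part of a quotient is familiar from the study of the depth of modular invariant rings \cite{ES,Fog}. The generator of $\ap$ that we use is one of the additional elements that appear in centralizers of nilpotent elements at bad primes. This phenomenon was studied by Springer \cite{Spr}; see also \cite{Pre} for the class $A_4+A_3$ of $E_8$. A related effect in $G_2$ underlies Heinloth's counterexample to Behrend's conjecture \cite{Hei}. To produce non-reduced structure groups on an arbitrary curve, we use the theta divisor of the sheaf of locally exact differentials, introduced by Raynaud \cite{Ray}.

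We do not settle the splitting problem in genus two and three, and our argument gives no information at the primes which are not torsion.

\section{Preliminaries}
We work over an algebraically closed field $k$ of characteristic $p>0$. Stabilizers, centralizers and automorphism groups are taken as group schemes, and an action is called free if all its stabilizers are trivial in this sense.

\subsection{Frobenius splittings}\label{subsec:split}
Let $F$ be the absolute Frobenius morphism. A \emph{splitting} of a scheme or algebraic space $U$ is an $\O_U$-linear map $\sigma:F_*\O_U\to\O_U$ with $\sigma(1)=1$. A variety is \emph{$F$-pure} if it is covered by open sets that admit splittings. We use three standard facts.
\begin{itemize}
\item Splittings pull back along \'etale maps, because $F_*\O$ does. They also persist under extension of the algebraically closed field $k$.
\item If $U$ is smooth, then $F_*\O_U$ is locally free. Hence a splitting defined outside a closed subset of codimension at least two extends to $U$.
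\item For a line bundle $\ell$, a splitting induces maps $\sigma:H^i(U,\ell^{pj})\to H^i(U,\ell^j)$ such that
\begin{equation}\label{eq:sigma}
\sigma(F^*v)=v,\qquad \sigma(a^pw)=a\,\sigma(w)
\end{equation}
for every section $a$ of a power of $\ell$.
\end{itemize}

\subsection{Moduli spaces of principal bundles}\label{subsec:moduli}
From now on, $G$ is simple and simply connected, with Lie algebra $\g$, center $Z$, rank $r$ and dual Coxeter number $h^\vee$. Let $X$ be a smooth connected projective curve of genus $g$. The stack $\Bun_G$ of $G$-bundles on $X$ is smooth of dimension $(g-1)\dim G$. Its semistable locus has a quasi-projective moduli space $M_G$ in every characteristic \cite{GLSS}, whose formation commutes with extension of $k$. We fix a closed embedding $G\subset \mathrm{GL}(V)$. A $G$-bundle $E$ is semistable if the associated vector bundle $V_E$ is semistable.

A bundle is \emph{regularly stable} if it is stable and $\Aut(E)=Z$. We need the following result of Biswas and Hoffmann, which is valid in every characteristic.
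\begin{thm}[\cite{BH}]\label{thm:BH}
Let $g\geq4$. The regularly stable bundles form an open substack of $\Bun_G$ whose complement has codimension at least two. This substack is a $Z$-gerbe over an open subscheme of $M_G$.
\end{thm}

\subsection{Nilpotent elements and instability}\label{subsec:kempf}
Homomorphisms $\ap\to G$ correspond to elements $v\in\g$ with $v^{[p]}=0$. For $v\neq0$, we denote the image by $\ap(v)$. A subgroup scheme of $G$ centralizes $\ap(v)$ if and only if it fixes $v$.

We also recall Kempf's theorem \cite{Kem}. Fix an invariant Euclidean norm on cocharacters and let $v\in\g$ be nonzero and nilpotent. For a cocharacter $\eta$, let $m(v,\eta)$ be the least $\eta$-weight occurring in $v$. The cocharacters that maximize $m(v,\eta)/\|\eta\|$ are called optimal. They all define the same parabolic subgroup $P_v=P(\eta)$, whose Lie algebra is the sum of the nonnegative weight spaces of $\eta$. Every maximal torus of $P_v$ contains an optimal cocharacter, and $P_v$ contains every element of $G(k)$ that preserves the line $kv$.

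\section{Infinitesimal stabilizers as obstructions to Frobenius splitting}
Let $\Gamma=\ap\rtimes\mup$. This group scheme has height one. Its Lie algebra has a basis $\varphi,h$ with $[h,\varphi]=\varphi$, $\varphi^{[p]}=0$ and $h^{[p]}=h$.

\begin{thm}\label{thm:obs}
Let a smooth affine group $H$ act on a smooth algebraic space $Y$ of finite type. Let $Y^\circ\subset Y$ be an invariant open subspace on which $H$ acts freely and whose complement has codimension at least two. Suppose that some $y\in Y(k)$ has stabilizer $\Gamma$, and that $\varphi$ acts on
\[ N=T_yY/T_y(H\cdot y) \]
with rank at least $2p+3$. Then the algebraic space $Y^\circ/H$ is not Frobenius split.
\end{thm}
\begin{rema}
The orbit of $y$ need not be closed, and $Y$ need not have a good quotient.
\end{rema}
\begin{proof}[Proof of Theorem \ref{thm:obs}]
\emph{Step 1: a finite cover of degree $p$.} Since $\mup$ is infinitesimal, its action lifts to every \'etale chart of $Y$. Since it is linearly reductive, we can cut out by eigenfunctions, in an affine chart, a smooth $\mup$-stable subscheme $W$ through $y$ whose tangent space is complementary to that of the orbit. We may assume that $W$ meets the orbit only in the reduced point $y$. The map $H\times W\to Y$ is quasi-finite at $(1,y)$, and its source and target are smooth of the same dimension there. After shrinking $W$, the map $W\to[Y/H]$ is therefore flat and quasi-finite.

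We apply the splitting lemma of Keel and Mori \cite[\S4]{KM}. After replacing $W$ by an affine \'etale neighborhood of $y$, it provides an open subgroupoid
\[ R\subset W\times_{[Y/H]}W \]
which is finite and flat over $W$, and whose source and target fibres over $y$ are both equal to $\Gamma$. The stack $\X=[W/R]$ is smooth, and $\X\to[Y/H]$ is representable and \'etale. The point $y$ defines a closed substack $B\Gamma\subset\X$. We may shrink $\X$ around this point while keeping $W$ affine.

Being open, $R$ contains the action groupoid of $\mup$. So we obtain a finite flat morphism of degree $p$
\[ f:[W/\mup]\longrightarrow\X,\qquad f^{-1}(B\Gamma)=B\mup. \]
Quasi-coherent sheaves on $[W/\mup]$ have no higher cohomology. Hence neither do their direct images on $\X$.

\emph{Step 2: the free locus.} Let $\Sigma\subset W$ be the set of points with nontrivial stabilizer in $R$. It is closed because $R$ is finite. Let $\X^\circ=[(W\setminus\Sigma)/R]$, which is a smooth algebraic space. We claim that $\Sigma$ has codimension at least $2p+2$ at $y$.

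The ideal of $y$ is $R$-invariant. Thus $R$ extends to a finite flat groupoid on the deformation of $W$ to its tangent space at $y$, and the special fibre of this groupoid is the linear action of $\Gamma$ on $T_yW\cong N$. The locus with nontrivial stabilizers is closed in this family. So the tangent cone of $\Sigma$ at $y$ is contained in
\[ \ker(\varphi|_N)\ \cup\ \bigcup_{c\in k}\ker\bigl((h+c\varphi)|_N\bigr). \]
Each $h+c\varphi$ equals its own $p$th power, so it is diagonalizable with eigenvalues in $\mathbb{F}_p$, and its rank is independent of $c$. Letting $c$ tend to infinity, we see that this rank is at least that of $\varphi$. The displayed set therefore has codimension at least $(2p+3)-1$, as claimed.

After shrinking, we may assume that $\X\setminus\X^\circ$ has codimension at least $2p+2$ everywhere. Since $\X$ is smooth, the local cohomology of a line bundle $\LL$ along this subset vanishes in degrees at most $2p+1$. Consequently,
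\begin{equation}\label{eq:hartogs}
H^{2p}(\X,\LL)\ \cong\ H^{2p}(\X^\circ,\LL).
\end{equation}

\emph{Step 3: a periodicity class.} For a character $\chi$ of $\mup$, let $\O(\chi)$ be the associated line bundle on $[W/\mup]$ and put $\mathcal{P}_\chi=f_*\O(\chi)$. This is a vector bundle of rank $p$. Its restriction to $B\Gamma$ is $\mathrm{Ind}_{\mup}^\Gamma\chi$, which is the injective hull of $\chi$ and restricts to the regular representation of $\ap$.

The quotient $\mathcal{Q}=f_*\O/\O_\X$ is a vector bundle of rank $p-1$. Its fibre at $y$ is a single Jordan block for $\varphi$, so its socle is a character $\chi$, and the fibre embeds in $\mathrm{Ind}_{\mup}^\Gamma\chi$. This embedding lifts to a map $\mathcal{Q}\to\mathcal{P}_\chi$, because
\[ \Hom(\mathcal{Q},\mathcal{P}_\chi)=H^0\bigl([W/\mup],f^*\mathcal{Q}^\vee\otimes\O(\chi)\bigr) \]
and global sections are exact on $[W/\mup]$. After shrinking $\X$, the lift is the inclusion of a subbundle. We obtain a line bundle $\ell$ and an exact sequence of vector bundles
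\begin{equation}\label{eq:period}
0\longrightarrow\O_\X\longrightarrow f_*\O\longrightarrow\mathcal{P}_\chi\longrightarrow\ell^{-1}\longrightarrow0.
\end{equation}
Let $u\in H^2(\X,\ell)$ be its class. The two middle terms of \eqref{eq:period} have no higher cohomology, even after twisting by $\ell^p$. Hence multiplication by $u$ maps $H^0(\X,\ell^{p-1})$ onto $H^2(\X,\ell^p)$. In particular,
\begin{equation}\label{eq:Fu}
F^*u=a\,u\qquad\text{for some } a\in H^0(\X,\ell^{p-1}).
\end{equation}

On $B\ap$, the sequence \eqref{eq:period} is one period of the minimal injective resolution of the trivial module. So all powers of $u|_{B\ap}$ are nonzero. On the other hand, $F^*$ sends every representation of $\ap$ to a trivial one, so $F^*u$ restricts to zero on $B\ap$. It follows from \eqref{eq:Fu} that $a$ vanishes at $y$.

\emph{Step 4: the contradiction.} Suppose that $Y^\circ/H$ is split. Its inverse image in $\X$ is then split as well. This inverse image is open in $\X^\circ$ with complement of codimension at least two, so $\X^\circ$ has a splitting $\sigma$. By \eqref{eq:Fu} we have $F^*(u^p)=a^pu^p$, and \eqref{eq:sigma} gives
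\[ u^p=a\cdot\sigma(u^p)\qquad\text{in } H^{2p}(\X^\circ,\ell^p). \]
By \eqref{eq:hartogs}, the class $\sigma(u^p)$ extends to a class $w\in H^{2p}(\X,\ell)$, and $u^p=aw$ holds on $\X$. On $B\ap$ the left side is nonzero and the right side is zero. This is a contradiction.
\end{proof}

\section{A non-reduced stabilizer at each torsion prime}\label{sec:lie}
For the rest of the paper, $p$ is a torsion prime of $G$. Fix a maximal torus $T$ with roots $\Phi$, simple roots $\Delta$, root subgroups $U_\beta$ and Chevalley basis vectors $e_\beta$.

\subsection{Two commuting nilpotent elements}\label{subsec:data}
The Dynkin diagram of $G$ has a subdiagram $\Delta_0$ of type $G_2$, $B_3$ or $D_4$ if $p=2$, of type $F_4$ or $E_6$ if $p=3$, and of type $E_8$ if $p=5$. Let $r_0$ be its rank, $\Phi_0$ its root system and $G_0\supset T$ the corresponding Levi subgroup. In Appendix \ref{app} we single out a root $\alpha_*\in\Delta_0$. Put $I=\Delta_0\setminus\{\alpha_*\}$, and let $\tau$ be the sum of the positive coroots of the subsystem spanned by $I$. For $\beta\in\Phi_0$, let $n(\beta)$ be the coefficient of $\alpha_*$ in $\beta$. The following facts can be read from the table in the appendix.
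\begin{enumerate}
\item[(R1)] The components of $I$ have type $A_m$ with $m\leq p-1$. One of them has type $A_{p-1}$, and $d\alpha_*$ is nonzero on the center of the corresponding $\mathfrak{sl}_p$.
\item[(R2)] $\langle\alpha_*,\tau\rangle=1-2p$.
\item[(R3)] The largest value of $n$ is $p$. The roots with $n=p$, which we call the \emph{top roots}, are long. There is exactly one of each height $p^2+1,\dots,p^2+p-1$, and consecutive ones differ by an element of $I$.
\item[(R4)] If $n(\beta)\geq2$, then $\hgt\beta>p\,(n(\beta)-1)+1$.
\end{enumerate}
For $m\geq1$, let $\g_m$ be the span of the $e_\beta$ with $\beta\in\Phi_0$ and $n(\beta)=m$. Let $\vartheta$ be the top root of height $p^2+1$, and define
\[ e=\sum_{\beta\in I}e_\beta,\qquad \varphi=(\ad e)^{p-1}e_{\alpha_*}. \]
By (R1) we have $e^{[p]}=0$, and hence $[e,\varphi]=0$. By (R3), the vector $e_\vartheta$ generates $\g_p$ under $\ad e$.

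\begin{lem}\label{lem:phi}
We have $\varphi\neq0$ and $\varphi^{[p]}=0$. For $1\leq m\leq p-1$, the kernel of $\ad e$ on the part of $\g_m$ of height $pm$ is $k\varphi$ if $m=1$, and is zero otherwise.
\end{lem}
\begin{proof}
In the subalgebra $\mathfrak{sl}_p$ of (R1), write the component of $e$ as $\sum_jE_{j,j+1}$ and put $e'=\sum_jjE_{j+1,j}$. Then $[e,e']$ is the identity matrix, which acts on $\g_m$ by a nonzero scalar. Moreover $(\ad e)^p=(\ad e')^p=0$. These are the relations of the restricted Weyl algebra, which is the matrix algebra $\End(k[t]/t^p)$. So $\g_m$ is a free module over $k[\ad e]/(\ad e)^p$, and the kernel of $\ad e$ on $\g_m$ is the image of $(\ad e)^{p-1}$.

The kernel in height $pm$ is thus the image of the part of height $p(m-1)+1$. That part is zero for $m\geq2$ by (R4), and it is $ke_{\alpha_*}$ for $m=1$. As $e_{\alpha_*}\notin[e,\g_1]$, freeness gives $\varphi\neq0$. Finally, $\varphi^{[p]}$ is a combination of root vectors of $\Phi_0$ with $n=p$ and height $p^2$. There are none, by (R3).
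\end{proof}

\begin{lem}\label{lem:kempf}
Every element of $G(k)$ that fixes $e$ lies in $P(\tau)$.
\end{lem}
\begin{proof}
Let $T'\subset T$ be the largest subtorus on which all the roots in $I$ agree. It preserves $ke$, so it lies in $P_e$. No root is trivial on $T'$, so $T$ is the only maximal torus containing it. Hence $T\subset P_e$, and $T$ contains an optimal cocharacter.

Now $\langle\beta,\tau\rangle=2$ for all $\beta\in I$, and $\tau$ is a positive combination of the coroots $\beta^\vee$ with $\beta\in I$. If $\eta\in X_*(T)_{\mathbb{Q}}$ satisfies $\langle\beta,\eta\rangle\geq2$ for all $\beta\in I$, then $(\eta,\tau)\geq(\tau,\tau)$, and so $\|\eta\|\geq\|\tau\|$. Thus $\tau$ is optimal and $P_e=P(\tau)$.
\end{proof}

\subsection{The stabilizer}\label{subsec:stab}
Let $S\subset T$ be the largest subtorus on which all the roots in $I$ restrict to one character $\alpha$, and on which $\alpha_*$ restricts to $(1-p)\alpha$. Then
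\begin{equation}\label{eq:restr}
\beta|_S=(\hgt\beta-p\,n(\beta))\,\alpha\qquad\text{for all }\beta\in\Phi_0.
\end{equation}
In particular $\vartheta|_S=\alpha$, and $S$ fixes $\varphi$. The centralizer $L$ of $S$ is a Levi subgroup contained in $G_0$. Its roots are the $\beta\in\Phi_0$ with $\hgt\beta=p\,n(\beta)$. Let $U_L$ be the subgroup generated by its positive root subgroups. By (R2) and (R3), the roots of $U_L$ satisfy
\begin{equation}\label{eq:tau}
1\leq n(\beta)\leq p-1,\qquad\langle\beta,\tau\rangle=-n(\beta).
\end{equation}

For each $\delta\in\Delta\setminus\Delta_0$, choose a root $\beta_\delta$ of maximal height in $\delta+\mathbb{Z}\Phi_0$. Its root subgroup commutes with $U_\beta$ for all $\beta\in\Phi_0^+$. The characters $\alpha$ and $\beta_\delta|_S$ form a basis of $X^*(S)_{\mathbb{Q}}$. Put
\[ \Psi=\{\vartheta\}\cup\{\beta_\delta\ |\ \delta\in\Delta\setminus\Delta_0\},\qquad D=\bigcap_{\beta\in I\cup\Psi}\ker\beta\subset T. \]

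\begin{prop}\label{pro:stab}
The common stabilizer $A$ in $L$ of the vectors $e$ and $e_\beta$, $\beta\in\Psi$, is $\ap(\varphi)\rtimes D$. Moreover, $A/Z\cong\ap\rtimes\mup$.
\end{prop}
\begin{proof}
\emph{Step 1: $A$ lies in $TU_L$.} Let $P\subset G_0$ be the parabolic subgroup with roots $n\geq0$. It normalizes $\g_p$, and we claim that it is the whole normalizer. The sum of the coroots of the top roots is orthogonal to $I$, so on $\Phi_0$ it is a positive multiple of $n$. Hence, for each $\beta\in\Phi_0$ with $n(\beta)>0$, there is a top root $\gamma$ with $\langle\beta,\gamma^\vee\rangle>0$. If $\beta\neq\gamma$, then $[e_{-\beta},e_\gamma]=\pm e_{\gamma-\beta}$, because $\gamma+\beta$ is not a root. If $\beta=\gamma$, this bracket is a nonzero element of $\Lie T$, because $G$ is simply connected. In neither case does it lie in $\g_p$.

The Lie algebra of the normalizer is $T$-stable, so it equals $\Lie P$. The normalizer is therefore smooth with identity component $P$, and hence equals $P$. Since $A$ fixes $e$ and $e_\vartheta$, it fixes $\g_p$. Thus $A\subset L\cap P=TU_L$.

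The group $U_L$ fixes each $e_\beta$ with $\beta\in\Psi$, and it fixes $e$ modulo $\bigoplus_{m\geq1}\g_m$. It follows that $A=C\rtimes D$, where $C$ is the stabilizer of $e$ in $U_L$.

\emph{Step 2: $C=\ap(\varphi)$.} Grade the polynomial ring $k[U_L]$ by giving the coordinate on $U_\beta$ the degree $n(\beta)$. The ideal of $C$ is generated by the components of the map $v\mapsto\Ad(v)e-e$. They are homogeneous of degree at most $p$, by (R3). By Lemma \ref{lem:phi}, $\Lie C=k\varphi$. So we can use some of these generators to eliminate all the variables except one, say $t$, of degree one. The remaining generators become scalar multiples of powers $t^m$ with $m\leq p$.

As $C$ contains $\ap(\varphi)$, either $k[C]=k[t]/t^p$ or $k[C]=k[t]$. In the second case, $C$ has a nontrivial $k$-point. This contradicts Lemma \ref{lem:kempf}, since $U_L\cap P(\tau)$ is trivial by \eqref{eq:tau}.

\emph{Step 3: the quotient by the center.} The roots in $\Delta_0$ and the roots $\beta_\delta$ form a basis of the root lattice $X^*(T/Z)$, and $\vartheta\equiv p\alpha_*$ modulo $\mathbb{Z}I$. So $\alpha_*$ identifies $D/Z$ with $\mup$, and $D$ acts on $\varphi$ through $\alpha_*$.
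\end{proof}

We also need a numerical estimate.
\begin{lem}\label{lem:rank}
We have $3\rk(\ad\varphi)-\dim L\geq2p+3$, where the rank is taken on $\g$.
\end{lem}
\begin{proof}
First we show that $\rk(\ad\varphi)\geq2h^\vee-4$. Outside type $G_2$, some long root vector $e_\beta$ occurs in $\varphi$. This is clear if $\Phi_0$ is simply laced. In the numbering of the appendix, we may take $\beta=\alpha_1+\alpha_2$ for $B_3$, and $\beta=\alpha_2+2\alpha_3$, which has coefficient $\pm2$, for $F_4$. The cocharacter $\beta^\vee$ degenerates the line $k\varphi$ to $ke_\beta$, so $\rk(\ad\varphi)\geq\rk(\ad e_\beta)$. There are $2h^\vee-4$ roots $\gamma$ with $\langle\gamma,\beta^\vee\rangle=-1$, and each satisfies $[e_\beta,e_\gamma]=\pm e_{\beta+\gamma}$.

In type $G_2$, the element $\varphi$ is a short root vector. It acts on each of two root strings of length four with coefficients $\pm1,\pm2,\pm3$. Its rank is therefore at least $4=2h^\vee-4$.

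The system $\Phi_0$ has at most $r_0-1$ roots of any given height greater than one. So \eqref{eq:tau} gives $\dim L\leq r+2(p-1)(r_0-1)$. The lemma now follows from \eqref{eq:num}.
\end{proof}

\section{Semistable bundles with infinitesimal automorphisms}
\subsection{Construction of the bundle}
We realize the group $A$ of Proposition \ref{pro:stab} by a bundle whose first extension classes point in the directions $e$ and $e_\beta$, $\beta\in\Psi$.

\begin{thm}\label{thm:bundle}
Suppose that $k$ is uncountable and $g\geq3$. There is a $G$-bundle $E$ on $X$ with the following properties.
\begin{enumerate}
\item The vector bundle $V_E$ is semistable.
\item $\Aut(E)\cong A$, and so $\Aut(E)/Z\cong\ap\rtimes\mup$.
\item The bundle $\ad E$ has a $\varphi$-stable filtration with associated graded bundle $\bigoplus_{\chi\in X^*(S)}\g^\chi\otimes\LL_\chi$, on which $\varphi$ acts by $\ad\varphi\otimes1$. Here $\g^\chi$ is the weight space of $S$, and $\LL_\chi$ is a line bundle of degree zero which is trivial exactly when $\chi=0$.
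\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: the structure group.} Let $\lambda\in X_*(S)_{\mathbb{Q}}$ take the value $1$ on $\alpha$ and on each $\beta_\delta$. It takes integer values on all roots. Let $U$ be the smooth connected unipotent group generated by the root subgroups of the top roots and of the $\beta_\delta$. It is normalized by $T$, so it is directly spanned by root subgroups. It is also normalized by $\ap(e)$. Consider the group scheme
\[ \Lambda=(U\rtimes\ap(e))\rtimes S \]
with its natural homomorphism to $G$. Each of its three factors fixes $\varphi$ and commutes with $D$. Hence $A$ centralizes the image of $\Lambda$.

By \eqref{eq:restr}, all the roots of $U$ have positive $\lambda$-weight, and those of weight one are the elements of $\Psi$. Let $U_{\geq j}\subset U$ be spanned by the root subgroups of weight at least $j$. These subgroups are normal in $\Lambda$. Their successive quotients are vector groups on which $\Lambda$ acts linearly through $S$, and
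\[ \Lambda/U_{\geq2}=\Bigl(\ap\times\prod_{\beta\in\Psi}\mathbb{G}_a\Bigr)\rtimes S. \]
Here $S$ acts on $\ap$ through $\alpha$, and on the other factors through the characters $\beta|_S$.

\emph{Step 2: the torsor.} The vector bundle $B=F_*\O_X/\O_X$ has rank $p-1$ and Euler characteristic zero. So the set of $\LL\in\Pic^0(X)$ with $H^0(B\otimes\LL)\neq0$ is either all of $\Pic^0(X)$ or an ample divisor; in fact it is a divisor \cite{Ray}. It has positive dimension and $k$ is uncountable, so it contains a point $\LL$ of infinite order. The exact sequence
\[ 0\to\LL\to F_*(\LL^p)\to B\otimes\LL\to0 \]
then gives a nonzero class $c\in H^1(X,\LL)$ that is killed by Frobenius. Thus $c$ comes from a torsor under the kernel of the Frobenius homomorphism $\LL\to\LL^p$, which is the twist of $\ap$ by $\LL$.

The group $\Pic^0(X)(k)$ is divisible of infinite rank. Choose an injective homomorphism $X^*(S)\to\Pic^0(X)(k)$, written $\chi\mapsto\LL_\chi$, with $\LL_\alpha=\LL$. It defines an $S$-torsor. For $\chi\neq0$ we have $h^1(\LL_\chi)=g-1\geq2$. Choose $c_\vartheta\in H^1(X,\LL)$ linearly independent of $c$, and choose a nonzero class $c_\beta\in H^1(X,\LL_\beta)$ for every other $\beta\in\Psi$.

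These data define a torsor under $\Lambda/U_{\geq2}$. It lifts to a $\Lambda$-torsor, because the successive obstructions lie in the second cohomology of vector bundles on $X$. Let $E$ be the induced $G$-bundle. Since $A$ centralizes the structure group, it acts on $E$.

Filtering $V$ by $\lambda$-weights, we obtain a filtration of $V_E$ with associated graded bundle $\bigoplus_\chi V^\chi\otimes\LL_\chi$. An iterated extension of line bundles of degree zero is semistable, which proves (1). The same construction applied to $\g$ proves (3).

\emph{Step 3: the automorphism group.} Let $\gamma$ be a point of $\Aut(E)$ with values in any $k$-algebra. We have $\Hom(\LL_\chi,\LL_{\chi'})=0$ for $\chi\neq\chi'$. So $\gamma$ preserves the filtration of $V_E$, it acts on the graded bundle by a constant element $\bar\gamma\in\prod_\chi\mathrm{GL}(V^\chi)$, and it is determined by $\bar\gamma$.

Trivialize the $\Lambda$-torsor at a point $x\in X$. Then $\bar\gamma$ is the limit of $\gamma_x\in G$ under conjugation by a positive integral multiple of $\lambda$. Hence $\bar\gamma$ lies in $G$. It commutes with $S$, so it lies in $L$.

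The classes of the extensions between the graded pieces of weights $j$ and $j+1$, taken for all $j$, form the element
\[ c\otimes e+\sum_{\beta\in\Psi}c_\beta\otimes e_\beta\ \in\ \Bigl(\bigoplus_\chi H^1(X,\LL_\chi)\Bigr)\otimes\End(V). \]
It commutes with $\bar\gamma$. The classes $c$ and $c_\beta$ are linearly independent, so $\bar\gamma$ fixes $e$ and every $e_\beta$ with $\beta\in\Psi$. Thus $\gamma\mapsto\bar\gamma$ is a monomorphism $\Aut(E)\to A$. It is a left inverse of the homomorphism $A\to\Aut(E)$ of Step 2, so it is an isomorphism.
\end{proof}

\subsection{The failure of $F$-purity}
\begin{thm}\label{thm:main}
If $p$ is a torsion prime of $G$ and $g\geq4$, then $M_G$ is not $F$-pure. In particular, it is not Frobenius split, and its local rings are not all strongly $F$-regular.
\end{thm}
\begin{proof}
By \S\ref{subsec:split}, we may assume that $k$ is uncountable. Let $E$ be the bundle of Theorem \ref{thm:bundle}, and let $M'\subset M_G$ be any open neighborhood of its image. We show that $M'$ is not split.

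Fix $x\in X$. Let $Y$ parametrize the $G$-bundles $E'$ with a trivialization at $x$ such that $V_{E'}$ is semistable and the image of $E'$ lies in $M'$. Semistability gives $H^0(X,\End(V_{E'})(-x))=0$, so these framed bundles have no automorphisms. Hence $Y$ is a smooth algebraic space of finite type, of dimension $g\dim G$. The group $H=G/Z$ acts on it by changing the trivialization.

Let $Y^\circ$ be the regularly stable locus. By Theorem \ref{thm:BH}, its complement has codimension at least two, $H$ acts freely on it, and $Y^\circ/H$ is an open subscheme of $M'$. A trivialization of $E$ at $x$ gives a point $y\in Y$ with stabilizer $\ap\rtimes\mup$. By Theorem \ref{thm:obs}, it remains to bound the rank of $\varphi$ on $N=T_yY/T_y(H\cdot y)$ from below.

The quotient of $T_yY=H^1(X,\ad E(-x))$ by the image of $\g$ is $H^1(X,\ad E)$. So $N$ is an equivariant quotient of $H^1(X,\ad E)$. The stabilizer of $y$ is finite, so $\dim N=(g-1)\dim G$. Give $N$ the filtration induced by Theorem \ref{thm:bundle}(3). Since $H^1(X,-)$ is right exact, we get a $\varphi$-equivariant surjection
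\[ \bigoplus_\chi\g^\chi\otimes H^1(X,\LL_\chi)\longrightarrow\operatorname{gr}N. \]
Its source has dimension $(g-1)\dim G+\dim L$, so its kernel has dimension $\dim L$. On the source, $\varphi$ has rank at least $(g-1)\rk(\ad\varphi)$. Using $g\geq4$ and Lemma \ref{lem:rank}, we conclude that
\[ \rk(\varphi|_N)\ \geq\ \rk(\varphi|_{\operatorname{gr}N})\ \geq\ (g-1)\rk(\ad\varphi)-\dim L\ \geq\ 2p+3. \]
Therefore $Y^\circ/H$ is not split, and neither is $M'$.
\end{proof}

\appendix
\section{Root data at the torsion primes}\label{app}
We use the numbering and the root tables of \cite{Bou}. In the table below, $J=(j_1,\dots,j_{p-1})$ is a component of $I$ of type $A_{p-1}$, and $z=\sum_s s\,\alpha_{j_s}^\vee$. Modulo $p$, the element $z$ is the identity matrix of the corresponding $\mathfrak{sl}_p$. The last column lists, for $m=1,\dots,p$, the least height of a root $\beta\in\Phi_0$ with $n(\beta)=m$.
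\[
\begin{array}{c|c|c|c|c|c|c|l}
p&\Phi_0&\alpha_*&I&J&\langle\alpha_*,z\rangle&\langle\alpha_*,\tau\rangle&\text{least heights}\\ \hline
2&G_2&\alpha_2&A_1&(1)&-3&-3&1,5\\
2&B_3&\alpha_2&2A_1&(1)&-1&-3&1,5\\
2&D_4&\alpha_2&3A_1&(1)&-1&-3&1,5\\
3&F_4&\alpha_2&A_1+A_2&(3,4)&-2&-5&1,5,10\\
3&E_6&\alpha_4&A_1+2A_2&(3,1)&-1&-5&1,5,10\\
5&E_8&\alpha_5&A_3+A_4&(1,3,4,2)&-3&-9&1,7,13,19,26
\end{array}
\]
Let $\theta$ be the highest root of $\Phi_0$. For $p=2$, it is the only top root. For $p=3$, the top roots are $\theta$ and $\theta-\alpha_1$ in type $F_4$, and $\theta$ and $\theta-\alpha_2$ in type $E_6$. For $p=5$, they are $\theta$ and the roots obtained from it by subtracting $\alpha_8,\alpha_7,\alpha_6$ in succession. Together with the table, this gives (R1)--(R4).

Finally, we check the inequality
\begin{equation}\label{eq:num}
3(2h^\vee-4)-r-2(p-1)(r_0-1)\ \geq\ 2p+3.
\end{equation}
When $\Phi=\Phi_0$, the dual Coxeter numbers in the six rows are $4,5,6,9,12,30$, and the left side equals $8,11,14,26,34,104$. In general, $h^\vee$ exceeds the dual Coxeter number of $\Phi_0$ by at least $r-r_0$, so the left side can only increase.

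\end{document}
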